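\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{conj}{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
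\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{Sporadic points on $X_1(N)$ and the conjectures of Serre and Elkies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed point on a curve is sporadic when all but finitely many other closed points have larger degree. Bourdon and Najman asked whether the non-CM $\Q$-curves producing sporadic points on the modular curves $X_1(N)$ fall into finitely many isogeny classes, and they proved this for points of odd degree. We show that the answer in all degrees is yes if and only if Elkies's boundedness conjecture and the uniformity conjecture for $\Q$-curves both hold. Likewise, finiteness for the classes containing a rational $j$-invariant is equivalent to Serre's Uniformity Conjecture. Unconditionally, only finitely many of the latter classes produce a sporadic point of degree not divisible by $12$. The main tool is a descent theorem: every isolated point coming from a given non-CM isogeny class is the full preimage, under a degeneracy map, of an isolated point of bounded level.
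\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve over a number field $F$ with an $F$-rational point of order $N$ determines a closed point of degree at most $[F:\Q]$ on the modular curve $X_1(N)$. By Merel's theorem \cite{merel}, non-cuspidal points of a given degree exist for only finitely many $N$. Those that move in infinite families can be found from the geometry of the curve, and the difficulty in classifying torsion subgroups lies with the others.

A closed point $x$ is \textbf{sporadic} if the set of closed points of degree at most $\deg(x)$ is finite. More generally, it is \textbf{isolated} if it moves neither in a pencil nor in a family parametrized by an abelian variety of positive rank. Every CM $j$-invariant gives rise to sporadic points \cite[Theorem 7.1]{BELOV}. The basic non-CM example is Najman's cubic point on $X_1(21)$ \cite{najman16}.

Throughout, a \textbf{class} is a $\Qb$-isogeny class of non-CM elliptic curves, and a class is \textbf{rational} if it contains a curve with $j$-invariant in $\Q$. The members of the Galois-stable classes are the non-CM $\Q$-curves. In odd degree, Najman's example accounts for all of their sporadic points.

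\begin{thm}[Bourdon, Najman {\cite[Theorem 1.4]{BN}}]\label{thm:BN}
The only class of $\Q$-curves giving rise to a sporadic point of odd degree on some $X_1(N)$ is the one containing the $j$-invariant $-140625/8$.
\end{thm}

This is one case of the main question of their paper.

\begin{question}[{\cite[Question 1]{BN}}]\label{q}
Is the set of classes of $\Q$-curves which give rise to a sporadic point, of any degree and on any $X_1(N)$, finite?
\end{question}

A positive answer implies Serre's Uniformity Conjecture \cite[Theorem 1.3]{BN}. This is the assertion that the mod $p$ representation of a non-CM elliptic curve over $\Q$ is surjective once $p$ exceeds an absolute constant. In the other direction, that conjecture implies that only finitely many \emph{rational} $j$-invariants give rise to isolated points \cite[Corollary 1.7]{BELOV}. This does not address Question \ref{q}, even for rational classes, since every class contains $j$-invariants of arbitrarily large degree.

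Our main result identifies exactly what Question \ref{q} amounts to. Write $X_0^*(N)$ for the quotient of $X_0(N)$ by all Atkin--Lehner involutions. To a class $\cE$ of $\Q$-curves, Elkies \cite{elkies} attaches a squarefree integer $D(\cE)$ and a rational point on $X_0^*(D(\cE))$. For $p\nmid D(\cE)$ there is also a projective representation $\Gal_\Q\to\PGL_2(\F_p)$. These constructions are recalled in \S\ref{sec:trees}.

\begin{conj}[Elkies]\label{conj:E}
For all sufficiently large $N$, every rational point of $X_0^*(N)$ is a cusp or a CM point.
\end{conj}

\begin{conj}[Uniformity for $\Q$-curves]\label{conj:S}
There is a constant $C$ such that for every class $\cE$ of $\Q$-curves and every prime $p>C$ not dividing $D(\cE)$, the image of $\Gal_\Q\to\PGL_2(\F_p)$ contains $\PSL_2(\F_p)$.
\end{conj}

\noindent The case $D(\cE)=1$ of Conjecture \ref{conj:S} is Serre's Uniformity Conjecture.

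\begin{thm}\label{thm:main}
Question \ref{q} has a positive answer if and only if Conjectures \ref{conj:E} and \ref{conj:S} both hold. Its restriction to rational classes has a positive answer if and only if Serre's Uniformity Conjecture holds. Both statements remain true with ``isolated'' in place of ``sporadic.''
\end{thm}

We do not prove these conjectures, so we do not answer Question \ref{q} unconditionally. The theorem shows that they are the only obstacles. It follows from a criterion valid over arbitrary number fields. Let $k(\cE)$ be the number field fixed by those $\sigma\in\Gal_\Q$ which preserve the class $\cE$. For each $p$ there is a representation $\Gal_{k(\cE)}\to\PGL_2(\Q_p)$, and we call $p$ \textbf{exceptional} for $\cE$ if its image contains no conjugate of $\PSL_2(\Z_p)$. We say that $x\in X_1(N)$ is a \textbf{lift} of $x'\in X_1(N')$ if some degeneracy map $f\colon X_1(N)\to X_1(N')$ satisfies $f(x)=x'$ and $\deg(x)=\deg(f)\deg(x')$.

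\begin{thm}\label{thm:criterion}
Let $d\geq1$, and let $\cC$ be any set of classes with $[k(\cE):\Q]\leq d$ for all $\cE\in\cC$. The following are equivalent.
\begin{enumerate}
\item The exceptional primes of the classes in $\cC$ are bounded.
\item There is a finite set $\Sigma$ of isolated points such that every isolated point on any $X_1(N)$ coming from $\cC$ is a lift of a point of $\Sigma$.
\item Only finitely many classes in $\cC$ give rise to an isolated point on some $X_1(N)$.
\item Only finitely many classes in $\cC$ give rise to a sporadic point on some $X_1(N)$.
\end{enumerate}
\end{thm}

Thus Conjectures \ref{conj:E} and \ref{conj:S} imply that finitely many points explain all isolated points coming from non-CM $\Q$-curves. Condition (1) is known for several infinite families; see Corollary \ref{cor:families}. We also obtain unconditional results with no hypothesis on exceptional primes.

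\begin{thm}\label{thm:uncond}\leavevmode
\begin{enumerate}
\item Let $d\geq 1$ and let $S$ be a finite set of primes. Among the classes containing a $j$-invariant of degree at most $d$, only finitely many give rise to a sporadic point on some $X_1(N)$ with $\Supp(N)\subseteq S$.
\item Only finitely many rational classes give rise to a sporadic point of degree not divisible by $12$ on some $X_1(N)$.
\end{enumerate}
\end{thm}

\noindent A non-CM $\Q$-curve over a field of odd degree lies in a rational class \cite[Theorem 2.7]{CN}. So part (2) extends the finiteness in Theorem \ref{thm:BN}, although it does not list the classes. Its proof needs no new computation.

All of these results rest on the following descent theorem.

\begin{thm}\label{thm:descent}
Let $E_0$ be a non-CM elliptic curve over a number field. Suppose its adelic Galois image has index $I$ in $\GL_2(\widehat\Z)$ and contains every element of $\SL_2(\widehat\Z)$ congruent to $1$ modulo $m$. Let $x\in X_1(N)$ be an isolated point coming from any curve $\Qb$-isogenous to $E_0$. Then there is a positive integer $R$ with $\varphi(R)\leq I/12$ such that $x$ is a lift of an isolated point on $X_1(N')$ for some $N'\mid (mR)^2$.
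\end{thm}

The bound involves neither the degree of the isogeny nor the level of the adelic image in $\GL_2(\widehat\Z)$. The second point is essential, because cyclotomic entanglement makes that level unbounded even for curves over $\Q$ with $I=2$.

For the proof, we view a point of order $N$ as a path of length $\ord_p(N)$ in the tree of $p$-adic lattices, for each $p$. A volume computation shows that if the point is isolated, these paths pass close to the vertices given by $E_0$. Cutting off the distant parts of the paths defines the degeneracy map. Finally, the stabilizer of a torsion point contains a torus on which the determinant is surjective, and this lets us work in $\SL_2$.

\subsection{Related Work}
Descent of isolated points to bounded level, for a fixed $j$-invariant and along the natural maps $X_1(N)\to X_1(N')$, is due to Bourdon, Ejder, Liu, Odumodu, and Viray \cite{BELOV}. Theorem \ref{thm:descent} follows their strategy and uses their criterion for the image of an isolated point to be isolated. Terao \cite{terao} extended their theory to arbitrary modular curves, again for a fixed $j$-invariant. Bourdon \cite{bourdon26} relates the finiteness of isolated $j$-invariants of bounded degree to other uniformity problems, and shows that it implies uniform bounds for isogenies. Points of least degree within a geometric isogeny class are studied by Bourdon, Ryalls, and Watson \cite{BRW}.

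The description of isogeny classes by trees is due to Elkies \cite{elkies}. Our volume computation is a form of the invariance of the index under isogeny used in \cite[\S4.2]{BN}. The construction in \S\ref{sec:exc} extends the one given in \cite[\S3]{BN} for non-split Cartan images over $\Q$.

\subsection{Outline}
Section 2 collects background material. Theorem \ref{thm:descent} is proved in \S\ref{sec:descent}, and in \S\ref{sec:exc} we construct a sporadic point from a large exceptional prime. Theorems \ref{thm:criterion} and \ref{thm:main} are deduced in \S\ref{sec:main}, and Theorem \ref{thm:uncond} is proved in \S\ref{sec:uncond}.

\section{Background and Notation}

\subsection{Conventions}
Number fields are subfields of $\Qb$, and $\Gal_F=\Gal(\Qb/F)$. We write $\Supp(n)$ for the set of primes dividing $n$, $\omega(n)$ for its size, and $\varphi$ for Euler's function. Modular curves are curves over $\Q$. A closed point \emph{comes from} a class if one of its geometric points has its underlying elliptic curve in that class. Each closed point therefore comes from only finitely many classes. The group $\PSL_2(\Z_p)$ is the image of $\SL_2(\Z_p)$ in $\PGL_2(\Q_p)$.

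For a set $S$ of primes, possibly infinite, put $\Z_S=\prod_{p\in S}\Z_p$ and $\A_S=\Z_S\otimes\Q$, and let
\[
\Gamma_S(m)=\{g\in\SL_2(\Z_S): g\equiv 1 \bmod m\}.
\]

\subsection{Galois Representations of Elliptic Curves}
For an elliptic curve $E/F$, let $\rho_{E,p}$ be the representation of $\Gal_F$ on $E[p]$, and let $\rho_{E,S}$ be the one on $T_S(E)=\prod_{p\in S}T_p(E)$. We use the following results.

\begin{thm}\label{thm:images}
Let $E/F$ be a non-CM elliptic curve over a number field.
\begin{enumerate}
\item \textup{(Serre \cite{serre72})} The adelic image of $E$ is open in $\GL_2(\widehat\Z)$.
\item \textup{(Serre \cite[Chapter IV, \S3.4, Lemma 5]{serre68})} If $p\geq7$ and $\im\rho_{E,p}\supseteq\SL_2(\F_p)$, then the adelic image contains the factor $\SL_2(\Z_p)$ of $\SL_2(\widehat\Z)$.
\item \textup{(Cadoret, Tamagawa \cite{CT}; \cite[Proposition 6.1]{BELOV})} If $S$ is finite and $[F:\Q]\leq d$, there is an integer $M$ depending only on $d$ and $S$ such that $\im\rho_{E,S}$ contains every element of $\GL_2(\Z_S)$ congruent to $1$ modulo $M$.
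\end{enumerate}
\end{thm}

The next lemma is a standard consequence.

\begin{lem}\label{lem:uniform}
Given $d\geq1$ and $B\geq5$, there are positive integers $m$ and $I$ with the following property. Let $E/F$ be non-CM with $[F:\Q]\leq d$, and let $S$ be a set of primes such that $\im\rho_{E,p}\supseteq\SL_2(\F_p)$ for all $p\in S$ with $p>B$. Then $\im\rho_{E,S}$ contains $\Gamma_S(m)$ and has index at most $I$ in $\GL_2(\Z_S)$.
\end{lem}

\begin{proof}
Let $S_0$ be the set of primes up to $B$. The conclusions pass to subsets of $S$, so we may assume $S_0\subseteq S$. Put $G=\im\rho_{E,S}$. By Theorem \ref{thm:images}(3), the projection of $G$ to $\GL_2(\Z_{S_0})$ contains an open subgroup depending only on $d$ and $B$. The closed commutator subgroup of that subgroup is open in $\SL_2(\Z_{S_0})$. Hence the projection of $G\cap\SL_2(\Z_S)$ contains $\Gamma_{S_0}(m)$ for some $m=m(d,B)$ with $\Supp(m)\subseteq S_0$. By Theorem \ref{thm:images}(2), $G$ contains $\SL_2(\Z_{S\setminus S_0})$. Thus $G\supseteq\Gamma_S(m)$. As $\det G$ has index at most $d$ in $\Z_S^\times$, we may take $I=d\cdot\#\SL_2(\Z/m\Z)$.
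\end{proof}

\subsection{Modular Curves}
Let $\mu(N)$ and $\psi(N)=N\prod_{p\mid N}(1+1/p)$ be the degrees of $X_1(N)$ and $X_0(N)$ over the $j$-line. For $N\geq2$ there are at least two cusps, so the genus formula shows that $X_1(N)$ has genus at most $\mu(N)/12$. This also holds for $N=1$.

A factorization $N=uN'w$ into positive integers gives a \textbf{degeneracy map} $f\colon X_1(N)\to X_1(N')$, defined over $\Q$. It sends $(E,P)$ to the curve $E/\langle (N/u)P\rangle$ together with the image of $wP$. On the upper half-plane it is $\tau\mapsto u\tau$, so comparing hyperbolic areas gives
\begin{equation}\label{eq:degf}
\deg(f)=\mu(N)/\mu(N').
\end{equation}

A closed point $x$ on a smooth projective geometrically integral curve is isolated if it is linearly equivalent to no other effective divisor, and there is no positive rank abelian subvariety $A$ of the Jacobian such that $[x]+A$ consists of effective classes. Sporadic points are isolated. We need three facts.

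\begin{thm}\label{thm:isolated}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 4.2]{BELOV} and Riemann--Roch)} Each $X_1(N)$ has only finitely many isolated points. Their degrees are at most the genus, hence at most $\mu(N)/12$.
\item \textup{(\cite[Theorem 4.3]{BELOV})} If $f$ is a finite map of such curves, $x$ is isolated, and $\deg(x)=\deg(f)\deg(f(x))$, then $f(x)$ is isolated.
\item \textup{(Abramovich \cite[Theorem 0.1]{abramovich}, Frey \cite[Proposition 2]{frey})} A closed point on $X_1(N)$ of degree less than $7\mu(N)/1600$ is sporadic.
\end{enumerate}
\end{thm}

\subsection{Isogeny Classes and Trees}\label{sec:trees}
This subsection follows Elkies \cite{elkies}. Fix a class $\cE$ and a curve $E_*\in\cE$, and put $k=k(\cE)$. Note that $k\subseteq\Q(j(E))$ for every $E\in\cE$. Let $\cT_p$ be the tree of homothety classes of lattices in $T_p(E_*)\otimes\Q$. Each vertex has $p+1$ neighbors. Two vertices are at distance $r$ when they have representatives $\Lambda\subseteq L$ with $L/\Lambda$ cyclic of order $p^r$.

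Since $E_*$ has no CM, an isogeny from $E\in\cE$ to $E_*$ is unique up to $\Q^\times$. So $T_p(E)$ determines a vertex $v_p(E)$ of $\cT_p$. This identifies the isomorphism classes in $\cE$ with the families of vertices that agree with $(v_p(E_*))_p$ at almost all $p$. A geometric point $(E,C)$ of $X_0(N)$ corresponds to the family of oriented paths from $v_p(E)$ to $v_p(E/C)$, of lengths $\ord_p(N)$. The Atkin--Lehner involution at $p$ reverses the path in $\cT_p$.

For $\sigma\in\Gal_k$, composing $\sigma\colon T_p(E_*)\to T_p(\sigma E_*)$ with an isogeny $\sigma E_*\to E_*$ gives an element of $\PGL_2(\Q_p)$. This is the representation mentioned in the introduction, and it satisfies $v_p(\sigma E)=\sigma v_p(E)$. Its orbits on $\cT_p$ are finite, so $\Gal_k$ stabilizes a vertex or an edge. If it fixes a vertex, its action on the neighbors gives a representation $\Gal_k\to\PGL_2(\F_p)$. If it fixes no vertex, the stable edge is unique, and we let $D(\cE)$ be the product of the primes for which this happens. There are finitely many such primes, since the finitely many $\Gal_k$-conjugates of $E_*$ have the same vertex at almost all $p$.

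Let $Z_p$ be the subtree of fixed vertices if $p\nmid D(\cE)$, and the stable edge otherwise. We call $E_0\in\cE$ \textbf{central} if $v_p(E_0)\in Z_p$ for all $p$. Let $K(\cE)/k$ be the extension cut out by the action on the ends of the edges $Z_p$ for $p\mid D(\cE)$. It is abelian of degree at most $2^{\omega(D(\cE))}$.

\begin{lem}\label{lem:central}
Let $\cE$ be a class.
\begin{enumerate}
\item We have $K(\cE)\subseteq\Q(j(E))$ for every $E\in\cE$, with equality if $E$ is central.
\item Every prime dividing $D(\cE)$ is exceptional, and $\cE$ has finitely many exceptional primes.
\item Let $p\geq7$ and let $E_0/K(\cE)$ be central. The following are equivalent:
\begin{enumerate}
\item $p$ is not exceptional;
\item $\Gal_k$ fixes a vertex of $\cT_p$, and the resulting image in $\PGL_2(\F_p)$ contains $\PSL_2(\F_p)$;
\item $\im\rho_{E_0,p}\supseteq\SL_2(\F_p)$.
\end{enumerate}
\end{enumerate}
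\end{lem}

\begin{proof}
An element of $\Gal_k$ that reverses an edge of $\cT_p$ fixes no vertex of $\cT_p$, so it does not fix $j(E)$. Conversely, $\Gal_{K(\cE)}$ fixes every $Z_p$ pointwise. This proves (1).

A conjugate of $\PSL_2(\Z_p)$ fixes a vertex $v$ and permutes its neighbors transitively. It therefore stabilizes no edge and no other vertex. If the image of $\Gal_k$ contains such a group, then $\Gal_k$ must fix $v$. This gives the first claim of (2), and (a)$\Rightarrow$(b).

Assume (b). The fixed vertex has no fixed neighbor, so it is unique and equals $v_p(E_0)$. As $K(\cE)/k$ is abelian and $\PSL_2(\F_p)$ is perfect, the projective image of $\rho_{E_0,p}$ contains $\PSL_2(\F_p)$. Taking commutators gives (c). Finally, (c)$\Rightarrow$(a) by Theorem \ref{thm:images}(2), and the second claim of (2) follows from Theorem \ref{thm:images}(1).
\end{proof}

\section{Proof of Theorem \ref{thm:descent}}\label{sec:descent}

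In this section, we prove a version of Theorem \ref{thm:descent} for points of any degree and any set of primes.

\begin{prop}\label{prop:descent}
Let $S$ be a set of primes and $E_0/F$ a non-CM elliptic curve. Suppose $G=\im\rho_{E_0,S}$ has index at most $I$ and contains $\Gamma_S(m)$. Let $x=[E,P]\in X_1(N)$, where $\Supp(N)\subseteq S$ and there is a $\Qb$-isogeny $E_0\to E$ whose degree is supported on $S$. Then there is a positive integer $R$ with
\begin{equation}\label{eq:R}
\varphi(R)\leq I\,\frac{\deg(x)}{\mu(N)}
\end{equation}
such that $x$ is a lift of a point on $X_1(N')$ for some $N'\mid(mR)^2$.
\end{prop}

Theorem \ref{thm:descent} follows on taking $S$ to be the set of all primes and applying parts (1) and (2) of Theorem \ref{thm:isolated}. We begin with two local lemmas.

\subsection{Preliminary Results}\label{sec:local}
Fix a prime $p$, an integer $n\geq0$, and the standard basis $e_1,e_2$ of $\Q_p^2$. The lattices
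\[
L_i=\Z_p\,p^{-i}e_1+\Z_p\,e_2\qquad(0\leq i\leq n)
\]
form a path of length $n$ in the tree. For $0\leq i\leq j\leq n$, let $U_p(i,j)$ be the subgroup of $\GL(L_i)$ fixing $p^{-j}e_1$ modulo $L_i$. Thus $U_p(i,i)=\GL(L_i)$, and for $i<j$
\[
U_p(i,j)=\left\{\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}:\ \alpha\in1+p^{j-i}\Z_p,\ \beta\in p^{-i}\Z_p,\ \gamma\in p^j\Z_p,\ \delta\in\Z_p^\times\right\}.
\]
The group $U_p\coloneqq U_p(0,n)$ is contained in every $U_p(i,j)$. For a lattice $L$ and $t\geq0$, let $H(L,t)$ be the kernel of $\GL(L)\to\GL(L/p^tL)$.

\begin{lem}\label{lem:orbit}
Let $\Lambda\subset\Q_p^2$ be a lattice whose vertex is at distance $r$ from the path $L_0,\dots,L_n$. Then $[U_p:U_p\cap\GL(\Lambda)]\geq\varphi(p^r)$.
\end{lem}

\begin{proof}
We may assume $r\geq1$. First, $\PGL_2(\Q_p)$ acts transitively on the ordered triples of vertices with given pairwise distances. Indeed, a triple lies on three rays which leave its median vertex in distinct directions, with one vertex on each ray, and $\PGL_2(\Q_p)$ is triply transitive on the set $\mathbb{P}^1(\Q_p)$ of ends.

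The stabilizer in $\PGL_2(\Q_p)$ of the two vertices $L_0$ and $L_n$ is the image of $\GL(L_0)\cap\GL(L_n)=\Z_p^\times U_p$. Let $L_c$ be the vertex of the path nearest to $\Lambda$. By the previous paragraph, $U_p$ is transitive on the vertices at distance $r$ from the path whose nearest vertex is $L_c$. At least $p-1$ edges at $L_c$ are not on the path, so there are at least $(p-1)p^{r-1}$ such vertices.
\end{proof}

\begin{lem}\label{lem:factor}
Let $0\leq c\leq n$ and $t\geq0$, and put $i=\max(0,c-t)$ and $j=\min(n,c+t)$. Then
\[
U_p(i,j)\subseteq H(L_c,t)\,U_p.
\]
\end{lem}

\begin{proof}
If $n=0$, the left side is $U_p$. If $t=0$, it is $\GL(L_c)=H(L_c,0)$. Otherwise $i<j$, and every element of $U_p(i,j)$ is a product
\[
\begin{pmatrix}1&0\\ \gamma&1\end{pmatrix}
\begin{pmatrix}\alpha&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\0&\delta\end{pmatrix}
\begin{pmatrix}1&\beta\\0&1\end{pmatrix}
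\]
with $\gamma\in p^j\Z_p$, $\alpha\in1+p^{j-i}\Z_p$, $\delta\in\Z_p^\times$, and $\beta\in p^{-i}\Z_p$. Since $U_p\subseteq\GL(L_c)$ normalizes $H=H(L_c,t)$, the set $HU_p$ is a group. So it suffices to place each factor in $H$ or in $U_p$.

In the basis $p^{-c}e_1,e_2$ of $L_c$, the entries $\gamma$ and $\beta$ become $p^{-c}\gamma$ and $p^c\beta$. The first factor lies in $U_p$ if $j=n$, and in $H$ if $j=c+t$. The fourth lies in $U_p$ if $i=0$, and in $H$ if $i=c-t$. The third always lies in $U_p$. The second lies in $U_p$ if $(i,j)=(0,n)$; otherwise $j-i\geq t$, and it lies in $H$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:descent}}
We may assume $\Supp(m)\subseteq S$. All products below are over $p\in S$. Put $T=T_S(E)$ and $V=T\otimes\Q$. Choose a basis $e_1,e_2$ of $T$ for which $P$ is the class of $e_1/N$ in $V/T$. We use the notation of \S\ref{sec:local} at each $p$, with $n=\ord_p(N)$, and put $U=\prod U_p$. The given isogeny identifies $T_S(E_0)$ with a lattice $\Lambda=\prod\Lambda_p$ of finite index in $T$, so that
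\[
G\subseteq\GL(\Lambda)\subset\GL(V)=\GL_2(\A_S).
\]

Let $y=(E,P)\in X_1(N)(\Qb)$. For $g\in\GL(V)$, the lattice $gT$ and the class of $ge_1/N$ in $V/gT$ define another geometric point, which we denote by $gy$. If $\sigma\in\Gal_F$ has image $g\in G$, then $\sigma y=gy$. As $E$ has no CM, an isomorphism between the pairs defining $gy$ and $g'y$ acts on $V$ as a rational number supported on $S$. When $\det g$ and $\det g'$ lie in $\Z_S^\times$, this number is $\pm1$, and so
\begin{equation}\label{eq:stab}
gy=g'y\iff g^{-1}g'\in\pm U.
\end{equation}

\emph{Step 1: the paths pass close to $E_0$.} Let $r_p$ be the distance from the vertex of $\Lambda_p$ to the path at $p$, and let $L_{c_p}$ be the nearest vertex on the path. Almost all $r_p$ vanish, and we set $R=\prod p^{r_p}$.

The group $\GL_2(\A_S)$ is unimodular, so it has a Haar measure with $\vol\GL(T)=\vol\GL(\Lambda)=1$. Then $\vol(\pm U)=1/\mu(N)$ and $\vol(G)\geq1/I$. By \eqref{eq:stab}, the index $[G:G\cap\pm U]$ is the size of the $\Gal_F$-orbit of $y$, which is at most $\deg(x)$. Lemma \ref{lem:orbit} and the fact that $-1\in\GL(\Lambda)$ now give
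\[
\varphi(R)\leq[U:U\cap\GL(\Lambda)]\leq[\pm U:G\cap\pm U]
=\frac{\vol(\pm U)}{\vol(G)}\,[G:G\cap\pm U]\leq I\,\frac{\deg(x)}{\mu(N)}.
\]
This is \eqref{eq:R}.

\emph{Step 2: removing the determinant.} Put $t_p=\ord_p(mR)$ and $H=\prod H(L_{c_p},t_p)$. We claim that
\begin{equation}\label{eq:H}
H\subseteq GU.
\end{equation}
Some lattice homothetic to $\Lambda_p$ lies between $p^{r_p}L_{c_p}$ and $L_{c_p}$, so $p^{r_p}\End(L_{c_p})\subseteq\End(\Lambda_p)$. Hence $H$ preserves $\Lambda$ and acts trivially on $\Lambda/m\Lambda$. By hypothesis, every element of $H$ of determinant $1$ therefore lies in $G$. Now let $h\in H$. Then $\det h\equiv1\bmod mR$, so the matrix $a=\diag(1,\det h)$ lies in both $H$ and $U$. Thus $ha^{-1}\in G$, which proves \eqref{eq:H}.

\emph{Step 3: shortening the paths.} Let $i_p,j_p$ be given by Lemma \ref{lem:factor} with $c=c_p$ and $t=t_p$. Put
\[
u=\prod p^{i_p},\qquad N'=\prod p^{j_p-i_p},\qquad U'=\prod U_p(i_p,j_p).
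\]
Then $uN'\mid N$, and $N'\mid(mR)^2$ because $j_p-i_p\leq2t_p$. Let $f\colon X_1(N)\to X_1(N')$ be the degeneracy map attached to $u$. For any $g$, the point $f(gy)$ is defined by the lattice $gT'$, where $T'=T+\Z e_1/u$, and by the class of $ge_1/(uN')$. The group $U'$ is the stabilizer of $T'$ and of the class of $e_1/(uN')$ modulo $T'$. So $f(gy)=f(y)$ for all $g\in U'$. By \eqref{eq:stab} and \eqref{eq:degf}, the set $U'y$ has
\[
[\pm U':\pm U]=\mu(N)/\mu(N')=\deg(f)
\]
elements. It is therefore the whole fiber of $f$ through $y$.

By Lemma \ref{lem:factor} and \eqref{eq:H}, we have $U'\subseteq HU\subseteq GU$, so $U'y\subseteq Gy$. Thus the fiber consists of $\deg(f)$ Galois conjugates of $y$, and $\deg(x)=\deg(f)\deg(f(x))$. \qed

\section{Sporadic Points from Exceptional Primes}\label{sec:exc}

In this section, we show that a large exceptional prime always produces a sporadic point. The primes dividing $D(\cE)$ must be included in the level, since otherwise the degree of $K(\cE)$ could outweigh the gain at $p$.

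\begin{prop}\label{prop:exc}
Let $\cE$ be a class with $[k(\cE):\Q]\leq d$, and let $p>458d$ be an exceptional prime for $\cE$. Let $D'$ be the prime-to-$p$ part of $D(\cE)$. Then $\cE$ gives rise to a sporadic point on $X_1(p^2D')$.
\end{prop}

\begin{proof}
Put $k=k(\cE)$. We first find an oriented path of length $2$ in $\cT_p$ whose $\Gal_k$-orbit has at most $2(p+1)$ elements.

If $\Gal_k$ stabilizes an edge, then it permutes the $2p$ oriented paths of length $2$ that begin with this edge, and any of them will do. Otherwise $\Gal_k$ fixes a vertex $v$, and its image in $\PGL_2(\F_p)$ lies in no Borel subgroup. By Lemma \ref{lem:central}(3), this image does not contain $\PSL_2(\F_p)$. By Dickson's classification \cite[\S2]{serre72}, it is then cyclic or dihedral of order at most $2(p+1)$, or it has order at most $60$. Since $p>29$, any path of length $2$ with midpoint $v$ will do.

At each $\ell\mid D'$, orient the stable edge; this path has an orbit of size $2$. At every remaining prime, take the vertex of a fixed central curve. With $N=p^2D'$, these choices define a point on $X_0(N)$ of degree at most $2d(p+1)2^{\omega(D')}$. Any point $x\in X_1(N)$ above it satisfies
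\[
\frac{\deg(x)}{\mu(N)}\leq\frac{2d(p+1)2^{\omega(D')}}{\psi(N)}=\frac{2d}{p}\prod_{\ell\mid D'}\frac{2}{\ell+1}<\frac{2}{458}<\frac{7}{1600}.
\]
So $x$ is sporadic by Theorem \ref{thm:isolated}(3).
\end{proof}

\section{Proofs of Theorems \ref{thm:criterion} and \ref{thm:main}}\label{sec:main}

In this section, we combine Theorem \ref{thm:descent} with Proposition \ref{prop:exc}, and then record some consequences.

\subsection{Proof of Theorem \ref{thm:criterion}}
Assume (1), and let $B\geq5$ bound the exceptional primes. For $\cE\in\cC$, choose a central curve $E_0/K(\cE)$. By Lemma \ref{lem:central}, we have $[K(\cE):\Q]\leq2^Bd$ and $\im\rho_{E_0,p}\supseteq\SL_2(\F_p)$ for all $p>B$. Lemma \ref{lem:uniform}, applied to the set of all primes, gives integers $m$ and $I$ that work for every $\cE\in\cC$.

Only finitely many $R$ satisfy $\varphi(R)\leq I/12$. Let $M$ be a common multiple of the corresponding integers $(mR)^2$, and let $\Sigma$ be the set of isolated points on the curves $X_1(N')$ with $N'\mid M$. It is finite by Theorem \ref{thm:isolated}(1), and (2) follows from Theorem \ref{thm:descent}.

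Degeneracy maps preserve isogeny classes, so (2) implies (3). Sporadic points are isolated, so (3) implies (4).

Finally, assume (4). By Proposition \ref{prop:exc}, only finitely many classes in $\cC$ have an exceptional prime greater than $458d$. Each of them has finitely many exceptional primes by Lemma \ref{lem:central}(2). This gives (1). \qed

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:criterion} with $d=1$, it suffices to compare the conjectures with the boundedness of exceptional primes.

A non-CM elliptic curve $E/\Q$ is central in its class. Since $\det\rho_{E,p}$ is surjective, Lemma \ref{lem:central}(3) shows that a prime $p\geq7$ is exceptional if and only if $\rho_{E,p}$ is not surjective. This settles the case of rational classes.

Now assume Conjectures \ref{conj:E} and \ref{conj:S}, and let $\cE$ be a class of $\Q$-curves with $D=D(\cE)$. Orient the stable edges at the primes dividing $D$, and take the vertices of a central curve elsewhere. This gives a point on $X_0(D)$ whose Galois conjugates are among its Atkin--Lehner images. Its image in $X_0^*(D)$ is rational, non-cuspidal, and non-CM, so $D$ is bounded by Conjecture \ref{conj:E}. The exceptional primes not dividing $D$ are bounded by Conjecture \ref{conj:S} and Lemma \ref{lem:central}(3).

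Conversely, suppose the exceptional primes of all classes of $\Q$-curves are bounded. Conjecture \ref{conj:S} follows from Lemma \ref{lem:central}(3). Let $I$ be the constant from the proof of Theorem \ref{thm:criterion}. Since $\varphi(R)\geq1$ in \eqref{eq:R}, every point $x\in X_1(N)$ coming from a non-CM $\Q$-curve has $\deg(x)\geq\mu(N)/I$.

Suppose $X_0^*(N)$ has a rational point that is neither a cusp nor a CM point. A point of $X_0(N)$ above it has degree at most $2^{\omega(N)}$. Its conjugates are among its Atkin--Lehner images, so it comes from a $\Q$-curve. Taking $x\in X_1(N)$ above this point gives
\[
\frac1I\leq\frac{\deg(x)}{\mu(N)}\leq\frac{2^{\omega(N)}}{\psi(N)}.
\]
The right side tends to $0$ as $N\to\infty$, so Conjecture \ref{conj:E} holds. \qed

\subsection{Consequences}
Each known case of uniformity now gives a finiteness theorem in all degrees.

\begin{cor}\label{cor:families}
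Statements (2)--(4) of Theorem \ref{thm:criterion} hold for the set of classes containing an elliptic curve $E/\Q$ that is semistable or has a nontrivial rational cyclic isogeny.
\end{cor}

\begin{proof}
The representation $\rho_{E,p}$ is surjective for $p\geq11$ in the first case, by Mazur \cite[Theorem 4]{mazur78}. It is surjective for $p>37$ in the second case, by Lemos \cite[Theorem 1.1]{lemos}.
\end{proof}

The weak Bombieri--Lang conjecture states that the rational points on a positive-dimensional variety of general type over a number field are not Zariski dense. Turcas \cite[Theorem 1.3]{turcas} has shown that it implies the following: for each $d$ there is a constant $P(d)$ such that $\im\rho_{E,p}\supseteq\SL_2(\F_p)$ for every non-CM $E$ over a field of degree at most $d$ and every $p>P(d)$. A proof of the conjecture has been announced by Alp\"oge (see \cite[\S1.4]{turcas}), but we treat it as a hypothesis.

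\begin{cor}\label{cor:BL}
Assume the weak Bombieri--Lang conjecture.
\begin{enumerate}
\item For each $d$, only finitely many classes containing a $j$-invariant of degree at most $d$ give rise to an isolated point on some $X_1(N)$.
\item The following are equivalent: Question \ref{q} has a positive answer; Conjecture \ref{conj:E} holds; $\omega(D(\cE))$ is bounded as $\cE$ ranges over the classes of $\Q$-curves.
\end{enumerate}
\end{cor}

\begin{proof}
The classes in (1) have $[K(\cE):\Q]\leq d$ by Lemma \ref{lem:central}(1). Their exceptional primes are bounded by Turcas's theorem and Lemma \ref{lem:central}(3), so Theorem \ref{thm:criterion} applies.

In (2), the first statement implies the second by Theorem \ref{thm:main}. We saw above that the second bounds $D(\cE)$, so it implies the third. If $\omega(D(\cE))\leq r$ for all classes of $\Q$-curves, then each contains a $j$-invariant of degree at most $2^r$, and the first statement follows from (1).
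\end{proof}

\section{Proof of Theorem \ref{thm:uncond}}\label{sec:uncond}

In this section, we apply Proposition \ref{prop:descent} to a finite set of primes, for which the hypothesis of Lemma \ref{lem:uniform} can be made empty. The extra step is to remove the other primes from the degree of the isogeny.

\subsection{Levels Supported on a Finite Set}
Let $\cE$ contain a $j$-invariant of degree at most $d$, so that $[K(\cE):\Q]\leq d$. Let $x=[E,P]\in X_1(N)$ be sporadic, with $E\in\cE$ and $\Supp(N)\subseteq S$.

For each $p$, let $z_p$ be the vertex of the subtree $Z_p$ nearest to $v_p(E)$. It equals $v_p(E)$ for almost all $p$. Let $E_0$ be the central curve with vertices $z_p$. Let $E_1$ be the curve with vertex $v_p(E)$ for $p\in S$ and vertex $z_p$ for $p\notin S$. The cyclic isogeny $E_0\to E_1$ has degree supported on $S$. The cyclic isogeny $\phi\colon E\to E_1$ has degree prime to $N$, so it gives a point $x_1=[E_1,\phi(P)]\in X_1(N)$.

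Suppose $\sigma\in\Gal_\Q$ fixes the geometric point $(E,P)$. Then $\sigma$ lies in $\Gal_{k(\cE)}$, fixes each $v_p(E)$, and stabilizes each $Z_p$. So it fixes each $z_p$, and hence $j(E_1)$. As $\phi$ is unique up to sign, $\sigma$ fixes $(E_1,\phi(P))$. Therefore $\deg(x_1)\leq\deg(x)$, and $x_1$ is sporadic too.

Apply Lemma \ref{lem:uniform} to $E_0/K(\cE)$ with $B=\max(S\cup\{5\})$. The resulting $m$ and $I$ depend only on $d$ and $S$. By Proposition \ref{prop:descent} and Theorem \ref{thm:isolated}, $x_1$ is a lift of an isolated point on $X_1(N')$, where $N'\mid(mR)^2$ and $\varphi(R)\leq I/12$. There are only finitely many such points, and one of them comes from $\cE$. This proves part (1).

\subsection{Degrees Not Divisible by $12$}
Let $x=[E,P]\in X_1(N)$, where $E$ is $\Qb$-isogenous to a non-CM curve $E_0/\Q$. By part (1), it suffices to show that $12\mid\deg(x)$ whenever $N$ has a prime factor $p>37$.

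For such $p$, the image of $\rho_{E_0,p}$ is either $\GL_2(\F_p)$ or the full normalizer of a non-split Cartan subgroup, by work of Mazur \cite{mazur78}, Serre \cite{serre81}, Bilu, Parent, and Rebolledo \cite{BPR}, and Furio and Lombardo \cite{FL}. Both groups are transitive on the points of order $p$. So $X_1(p)$ has a single closed point above $j(E_0)$, and its degree is $(p^2-1)/2$.

Put $F=\Q(x)$, and choose a model of $E/F$ with $P\in E(F)$. The kernel of the cyclic isogeny $E\to E_0$ is $F$-rational because $j(E_0)\in F$; see \cite[Lemma 2.8]{BN}. By \cite[Corollary 4.3]{BN}, a curve that is $F$-isogenous to one with an $F$-rational point of order $p$ acquires such a point over an extension of degree dividing $p$. Hence $(p^2-1)/2$ divides $p\deg(x)$. Since $(p^2-1)/2$ is prime to $p$ and divisible by $12$, we conclude that $12\mid\deg(x)$. \qed

\begin{thebibliography}{99}

\bibitem{abramovich}
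D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no.~20, 1005--1011.

\bibitem{BPR}
Yu.~Bilu, P.~Parent, and M.~Rebolledo, \emph{Rational points on $X_0^+(p^r)$}, Ann. Inst. Fourier (Grenoble) \textbf{63} (2013), 957--984.

\bibitem{bourdon26}
A.~Bourdon, \emph{On the finiteness of isolated $j$-invariants for $X_1(N)$}, arXiv:2608.19354.

\bibitem{BELOV}
A.~Bourdon, \"O.~Ejder, Y.~Liu, F.~Odumodu, and B.~Viray, \emph{On the level of modular curves that give rise to isolated $j$-invariants}, Adv. Math. \textbf{357} (2019), 106824.

\bibitem{BN}
A.~Bourdon and F.~Najman, \emph{Sporadic points of odd degree on $X_1(N)$ coming from $\Q$-curves}, arXiv:2107.10909.

\bibitem{BRW}
A.~Bourdon, N.~Ryalls, and L.~D. Watson, \emph{Minimal torsion curves in geometric isogeny classes}, arXiv:2407.14322.

\bibitem{CT}
A.~Cadoret and A.~Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. \textbf{162} (2013), 2301--2344.

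\bibitem{CN}
J.~Cremona and F.~Najman, \emph{$\Q$-curves over odd degree number fields}, arXiv:2004.10054.

\bibitem{elkies}
N.~D. Elkies, \emph{On elliptic $K$-curves}, Modular curves and abelian varieties, Birkh\"auser, Basel, 2004, pp.~81--91.

\bibitem{frey}
G.~Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.

\bibitem{FL}
L.~Furio and D.~Lombardo, \emph{Serre's uniformity question and proper subgroups of $C_{ns}^+(p)$}, arXiv:2305.17780.

\bibitem{lemos}
P.~Lemos, \emph{Serre's uniformity conjecture for elliptic curves with rational cyclic isogenies}, Trans. Amer. Math. Soc. \textbf{371} (2019), 137--146.

\bibitem{mazur78}
B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{merel}
L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

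\bibitem{najman16}
F.~Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. \textbf{23} (2016), 245--272.

\bibitem{serre68}
J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, W.~A. Benjamin, New York, 1968.

\bibitem{serre72}
J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{serre81}
J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{54} (1981), 123--201.

\bibitem{terao}
K.~Terao, \emph{Isolated points on modular curves}, arXiv:2412.13108.

\bibitem{turcas}
G.~C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\end{thebibliography}

\end{document}
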